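\documentclass[12pt,twoside]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\e{\varepsilon}
\def\bx{{\bf x}}
\def\bX{{\bf X}}
\def\bt{{\bf t}}
\def\bs{{\bf s}}
\def\bj{{\bf j}}
\def\boxi{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf A short proof of the uniform rates in multivariate boundary regression models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A regression function observed with nonpositive errors can be estimated by fitting, in each window, the polynomial of smallest integral that lies above the data. Selk, Tillier and Marigliano obtained the uniform rate of convergence of this estimator for H\"older functions of several variables. We give a short proof of their theorem that uses only Taylor's formula, the equivalence of norms in finite dimension and a union bound. The proof also shows that, with probability tending to one, the estimator exists at all points simultaneously.

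The same argument covers deterministic designs. There the original statement needs a regularity condition on the design, as we show by an example.
\end{abstract}

\section{Introduction}

In a boundary regression model one observes
\[
Y_i=g(X_i)+\e_i,\qquad i=1,\ldots,n,
\]
with covariates $X_i\in[0,1]^q$ and errors $\e_i\le 0$. The graph of $g$ is then an upper frontier for the data, and the task is to recover it. Problems of this kind go back to the work of Farrell (1957) on productive efficiency.

Hall, Park and Stern (1998) studied polynomial estimators of a frontier, and Hall and Van Keilegom (2009) found pointwise rates for a local linear estimator with multivariate covariates. For $q=1$ and polynomials of any degree, Jirak, Meister and Rei{\ss} (2014) bounded the error deterministically by an approximation term and a term involving local extremes of the errors. Drees, Neumeyer and Selk (2019) took the local integral of the polynomial as the objective and derived uniform rates away from the endpoints. Selk, Tillier and Marigliano (2020) extended these rates to every dimension, to random designs and to the whole unit cube.

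The proof of Selk et al.\ (2020) is the only one of the multivariate theorem that we know of. Its deterministic half uses the multivariate Markov inequality of Wilhelmsen (1974) to locate a ball on which a given polynomial is positive and comparable to its supremum norm. Its probabilistic half first counts the design points in all small cubes, by a uniform law of large numbers from Pollard (1984). It then carries over an analysis of local minima of the errors from the fixed design case.

The aim of this paper is to show that none of these steps is needed. In place of the search for a ball we use the observation that a function $Q$ with nonnegative integral satisfies
\[
\int|Q|\le 2\int Q^+ .
\]
If $Q$ is a polynomial that is at most $M$ on a fine net, then $Q^+$ exceeds $M$ by at most a small multiple of $\int|Q|$, and this excess can be absorbed into the left-hand side. It remains to see that the covariates with small errors form a fine net. A single union bound does this, with no counting of random design points.

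Several ingredients are borrowed. The comparison of the estimator with a raised Taylor polynomial comes from Jirak et al.\ (2014), and the reduction to a grid is as in Selk et al.\ (2020). Absorbing the oscillation of a polynomial between the points of a net is the standard device for norming sets (Jetter, St\"ockler and Ward (1999), Wendland (2005)) and for Marcinkiewicz--Zygmund inequalities (Mhaskar, Narcowich and Ward (2001), Dai and Wang (2010)). By duality, our one-sided form of it is related to the existence of nonnegative quadrature rules on dense sets of nodes; see Davis (1967) and Wilson (1969). Our contribution is to apply this device to the boundary estimator. No result of these papers is used in the proofs.

The main theorem of Selk et al.\ (2020), which concerns random designs, is obtained in full. Their companion theorem for fixed designs is false if its design assumption is read literally. We prove it under a regularity condition that their proof also uses; see Remark \ref{rem:fixed}.

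Section \ref{model} sets up the model, and Section \ref{estimators} gives the estimator and the assumptions. The results are stated in Section \ref{main} and proved in Section \ref{proofs}.

\subsection*{Notation and shortcuts}

\underline{Notation}: Vectors are printed in bold and $\|\cdot\|$ is the maximum norm. A \emph{box} is a product of $q$ compact intervals, and a \emph{cube} is a box with equal sides. We write $\langle\beta\rangle$ for the largest integer strictly below $\beta$, and $Q^+=\max(Q,0)$. For a multiindex $\bj\in\mathbb{N}_0^q$, the symbols $|\bj|$, $\bj!$ and $D^\bj$ have their usual meaning. An integral without a domain is taken over $[0,1]^q$. Numbered statements of Selk et al.\ (2020) refer to the arXiv version.

\noindent\underline{Shortcuts}: \emph{iid} abbreviates independent and identically distributed.

\section{The model}\label{model}

\subsection{The random design case}

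The observations are $(\bX_i,Y_i)$ with
\begin{equation}\label{model-random}
Y_i=g(\bX_i)+\e_i,\qquad i=1,\ldots,n,
\end{equation}
where the $\bX_i$ are random points of $[0,1]^q$ and $\e_i\le0$.

\subsection{The fixed design case}

Here deterministic points $\bx_{1,n},\ldots,\bx_{n,n}\in[0,1]^q$, not necessarily distinct, are given for each $n$, and
\begin{equation}\label{model-fixed}
Y_{i,n}=g(\bx_{i,n})+\e_{i,n},\qquad i=1,\ldots,n.
\end{equation}
The basic example is the equidistant design $\{1/m,2/m,\ldots,1\}^q$ with $n=m^q$. In statements that apply to both models we write $\bX_i,Y_i,\e_i$ for $\bx_{i,n},Y_{i,n},\e_{i,n}$.

\section{Estimating the regression function}\label{estimators}

Fix $\beta^*\in\mathbb{N}_0$ and let $\Pi$ be the space of polynomials in $q$ variables of total degree at most $\beta^*$. For a bandwidth $h_n>0$ and $\bx\in[0,1]^q$, define the window
\[
W_\bx=\{\bt\in[0,1]^q:\|\bt-\bx\|\le h_n\}.
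\]
Call $p\in\Pi$ \emph{admissible} at $\bx$ if $p(\bX_i)\ge Y_i$ whenever $\bX_i\in W_\bx$. The estimator is
\begin{equation}\label{estimator}
\hat g(\bx)=p(\bx),\quad\text{where $p$ minimizes }\int_{W_\bx}p\ \text{ among admissible polynomials.}
\end{equation}
Our bounds hold for every choice of minimizer. If there is none, $\hat g(\bx)$ may be defined arbitrarily.

Two constants will be used throughout. Since $\Pi$ has finite dimension, the norm $\int|P|$ dominates, up to a constant factor, both the supremum and the Lipschitz constant of $P\in\Pi$ on $[0,1]^q$. Hence there are $K\ge1$ and $\delta\in(0,1]$, depending only on $q$ and $\beta^*$, such that for all $P\in\Pi$ and $\bs,\bt\in[0,1]^q$
\begin{equation}\label{norms}
|P(\bt)|\le K\int|P|,\qquad\quad
|P(\bt)-P(\bs)|\le\frac14\int|P|\quad\text{if }\|\bt-\bs\|\le\delta .
\end{equation}
For $\beta^*=0$ we take $K=\delta=1$.

\subsection{The random design case}

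The assumptions are those of Selk et al.\ (2020), except that the design density need not be bounded above.

\begin{enumerate}
\item[(K1)] \textbf{Regression function}: For some $\beta>0$ and $c_g<\infty$, the function $g$ is $\langle\beta\rangle$ times differentiable on $[0,1]^q$, and
\[
|D^\bj g(\bt)-D^\bj g(\bs)|\le c_g\|\bt-\bs\|^{\beta-\langle\beta\rangle}
\]
for all $\bs,\bt\in[0,1]^q$ and $|\bj|=\langle\beta\rangle$.

\item[(K2)] \textbf{Error distribution}: The errors are iid and nonpositive, with a law that does not depend on $n$. For some $\alpha,c>0$ we have $\P(\e_1>-u)=cu^\alpha+o(u^\alpha)$ as $u\searrow0$.

\item[(K3)] \textbf{Bandwidths}: $h_n\to0$ and $\log(n)/(nh_n^q)\to0$.

\item[(K4)] \textbf{Design points}: The $\bX_i$ are iid, independent of the errors, and have a density that is at least $f_0>0$ on $[0,1]^q$.
\end{enumerate}

\subsection{The fixed design case}

The last two assumptions are replaced by the following ones.

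\begin{enumerate}
\item[(K3')] \textbf{Bandwidths}: $h_n\to0$ and $\log(n)/d_n\to0$, where $d_n=d_n(\delta)>0$ is given by (K4') and $\delta$ by \eqref{norms}.

\item[(K4')] \textbf{Design points}: For $d>0$, every cube of side $dh_n$ in $[0,1]^q$ contains at least $d_n(d)$ design points.
\end{enumerate}

Selk et al.\ (2020) put $d_n=d_n(1)$ in (K3'). The difference is discussed in Remark \ref{rem:fixed}.

\section{Main results}\label{main}

\subsection{The random design case}

The following statement contains Theorem 4.1 of Selk et al.\ (2020).

\begin{theorem}\label{th:random}
In model \eqref{model-random}, assume (K1)--(K4) with $\beta\in(0,\beta^*+1]$. There is a constant $C$ such that, for all large $n$, on an event of probability at least $1-n^{-2}$ the minimum in \eqref{estimator} is attained for every $\bx\in[0,1]^q$ and
\[
\sup_{\bx\in[0,1]^q}|\hat g(\bx)-g(\bx)|\le Ch_n^\beta+C\left(\frac{\log(n)}{nh_n^q}\right)^{1/\alpha}.
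\]
In particular, $\hat g$ is uniformly consistent and
\[
\sup_{\bx\in[0,1]^q}|\hat g(\bx)-g(\bx)|=O(h_n^\beta)+O_\P\left(\left(\frac{\log(n)}{nh_n^q}\right)^{1/\alpha}\right).
\]
\end{theorem}

\noindent\textbf{Proof:} See Section \ref{proof-random}.\medskip

The bandwidth $h_n=(\log(n)/n)^{1/(\alpha\beta+q)}$ gives the rate $(\log(n)/n)^{\beta/(\alpha\beta+q)}$. By the Borel--Cantelli lemma, the first bound of the theorem holds almost surely for all large $n$.

\begin{remark}\rm
The linear program \eqref{estimator} can be unbounded. For $q>1$, Remark 3.1 of Selk et al.\ (2020) leaves its boundedness to be checked in each case. Proposition \ref{prop:det} below, with $u=\max_i|\e_i|$, gives a sufficient condition when $h_n\le1$: every cube of side $\delta h_n$ in $[0,1]^q$ contains a design point.
\end{remark}

\subsection{The fixed design case}

\begin{theorem}\label{th:fixed}
In model \eqref{model-fixed}, assume (K1) with $\beta\in(0,\beta^*+1]$, (K2), (K3') and (K4'). Then the conclusions of Theorem \ref{th:random} hold with $d_n$ in place of $nh_n^q$. In particular,
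\[
\sup_{\bx\in[0,1]^q}|\hat g(\bx)-g(\bx)|=O(h_n^\beta)+O_\P\left(\left(\frac{\log(n)}{d_n}\right)^{1/\alpha}\right).
\]
\end{theorem}

\noindent\textbf{Proof:} See Section \ref{proof-fixed}.\medskip

For $\beta^*=0$ we have $\delta=1$, and we recover Corollary 4.4 of Selk et al.\ (2020) as stated there.

\begin{cor}
Under the assumptions of Theorem \ref{th:fixed} with $\beta^*=0$, the local maximum $\hat g(\bx)=\max\{Y_{i,n}:\bx_{i,n}\in W_\bx\}$ has the above rate with $d_n=d_n(1)$.
\end{cor}

\begin{remark}\label{rem:fixed}\rm
Theorem 4.3 of Selk et al.\ (2020) is stated with $d_n(1)$ for all degrees. That form follows from Theorem \ref{th:fixed} whenever
\begin{equation}\label{regular}
d_n(1)=O(d_n(d))\quad\text{for each fixed }d\in(0,1),
\end{equation}
and only $d=\delta$ is needed. The equidistant design satisfies \eqref{regular} under (K3), with $d_n(d)=\lfloor dh_nn^{1/q}\rfloor^q$. Condition \eqref{regular} is not among their assumptions, but the last step in the proof of their Proposition 6.7 uses it for small $d$. It cannot simply be dropped: Section \ref{example} gives a design for which the rate with $d_n(1)$ fails.
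\end{remark}

\section{Proofs of the main results}\label{proofs}

We write $h=h_n$ and assume $h\le1$, so that every window is a box whose sides have length at least $h$. For $u\ge0$ consider the property
\begin{center}
$G(u)$:\quad every cube of side $\delta h$ in $[0,1]^q$ contains some $\bX_i$ with $|\e_i|\le u$.
\end{center}

\subsection{Proof of Theorem \ref{th:random}}\label{proof-random}

The theorem follows at once from Propositions \ref{prop:det} and \ref{prop:random}. The first of these is deterministic and applies to both designs.

\begin{proposition}\label{prop:det}
Assume (K1) with $\beta\le\beta^*+1$, and put $b=e^qc_gh^\beta$. If $G(u)$ holds, then for every $\bx\in[0,1]^q$ the minimum in \eqref{estimator} is attained and
\[
|\hat g(\bx)-g(\bx)|\le 9Kb+4Ku .
\]
\end{proposition}

\noindent\textbf{Proof:} Let $T$ be the Taylor polynomial of $g$ at $\bx$ of order $k=\langle\beta\rangle\le\beta^*$. By Taylor's formula and (K1),
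\[
|g-T|\le c_gh^\beta\sum_{|\bj|=k}\frac1{\bj!}=c_gh^\beta\,\frac{q^k}{k!}\le b\quad\text{on }W_\bx .
\]
Since $Y_i\le g(\bX_i)$, the polynomial $T+b$ is admissible. Let $p$ be any admissible polynomial with $\int_{W_\bx}p\le\int_{W_\bx}(T+b)$, and put $Q=T+b-p$. Then $\int_{W_\bx}Q\ge0$. At each $\bX_i\in W_\bx$ with $|\e_i|\le u$ we have
\[
Q(\bX_i)\le g(\bX_i)+2b-Y_i\le 2b+u .
\]
By $G(u)$, Lemma \ref{lem:key} below applies to this set of points and gives $|Q|\le4K(2b+u)$ on $W_\bx$.

The polynomials $p$ under consideration thus form a nonempty, closed and bounded subset of $\Pi$, so the minimum is attained. Every minimizer belongs to this set, and therefore
\[
|\hat g(\bx)-g(\bx)|=|b-Q(\bx)|\le b+4K(2b+u)\le 9Kb+4Ku. \tag*{$\Box$}
\]

\begin{lemma}\label{lem:key}
Let $W$ be a box with sides of length at least $h$, and let $Z\subseteq W$ meet every cube of side $\delta h$ in $W$. If $Q\in\Pi$ and $M\ge0$ satisfy $\int_WQ\ge0$ and $Q\le M$ on $Z$, then $|Q|\le4KM$ on $W$.
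\end{lemma}

\noindent\textbf{Proof:} Each point of $W$ lies in a cube of side $\delta h$ in $W$, hence within distance $\delta h$ of $Z$. After translating and rescaling each coordinate, which preserves $\Pi$, we may assume that $W=[0,1]^q$ and that each point of $W$ is within distance $\delta$ of $Z$. By the second inequality in \eqref{norms}, $Q^+\le M+\frac14\int|Q|$ on $W$. Hence
\[
\int|Q|=2\int Q^+-\int Q\le 2M+\frac12\int|Q| .
\]
So $\int|Q|\le4M$, and the first inequality in \eqref{norms} gives the claim. \boxi

\begin{proposition}\label{prop:random}
Assume (K2)--(K4). There is a sequence $u_n=O\big((\log(n)/(nh^q))^{1/\alpha}\big)$ such that, for large $n$, $G(u_n)$ holds on an event of probability at least $1-n^{-2}$.
\end{proposition}

\noindent\textbf{Proof:} Divide $[0,1]^q$ into $N^q$ cubic cells of side $1/N$, where $N=\lceil2/(\delta h)\rceil$. Every cube of side $\delta h$ in $[0,1]^q$ contains a cell. Define $u_n>0$ by
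\[
u_n^\alpha=\frac{6N^q\log(n)}{cf_0\,n}.
\]
Since $N\le3/(\delta h)$, this sequence has the required order. By (K3), $u_n\to0$ and $N^q\le n$ for large $n$. By (K2) and (K4), for large $n$ and each cell $I$,
\[
\P(\bX_i\in I,\ |\e_i|\le u_n)\ge f_0N^{-q}\cdot\frac c2\,u_n^\alpha=\frac{3\log(n)}n .
\]
The probability that some cell contains no $\bX_i$ with $|\e_i|\le u_n$ is therefore at most $N^q(1-3\log(n)/n)^n\le n\cdot n^{-3}$. \boxi

\subsection{Proof of Theorem \ref{th:fixed}}\label{proof-fixed}

We combine Proposition \ref{prop:det} with the following counterpart of Proposition \ref{prop:random}.

\begin{proposition}
Assume (K2), (K3') and (K4'), and define $u_n>0$ by $u_n^\alpha=(4q+4)\log(n)/(cd_n)$. For large $n$, $G(u_n)$ holds with probability at least $1-n^{-2}$.
\end{proposition}

\noindent\textbf{Proof:} Consider the sets $\{i:\bx_{i,n}\in I\}$, where $I$ runs through the cubes of side $\delta h$ in $[0,1]^q$. Each has at least $d_n$ elements. Each is determined by the smallest box containing its design points, so there are at most $n^{2q}$ such sets. Since $u_n\to0$, (K2) gives $\P(|\e_{i,n}|\le u_n)\ge cu_n^\alpha/2$ for large $n$. Thus $G(u_n)$ fails with probability at most
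\[
n^{2q}\,(1-cu_n^\alpha/2)^{d_n}\le n^{2q}\,n^{-2q-2}=n^{-2}. \tag*{$\Box$}
\]

\subsection{The example for Remark \ref{rem:fixed}}\label{example}

This example is not used in the proofs above. Let $q=1$, $\beta^*=1$, $\beta=2$ and $g=0$. Let the $-\e_{i,n}$ be standard exponential, so that $\alpha=1$. For $n=m^3+m^2$ take $h=1/m$ and the following design: $m^2$ observations at each of the points $(k-2/3)h$, $k=1,\ldots,m$, and one at each of the points $j/m^2$, $j=1,\ldots,m^2$. Then (K4') holds with $d_n(1)=m^2$, and with $d_n(d)=\lfloor dm\rfloor$ for $d<1$. The rate with $d_n(1)$ would be $O_\P(m^{-2}\log m)$.

Consider $x=0$, with window $[0,h]$. For affine $p$ the objective equals $h\,p(h/2)$. There are design points on both sides of $h/2$, so the linear program is bounded and has a minimizer $p$. Let $A$ be the smallest $|\e_{i,n}|$ among the observations at $h/3$, of which there are at least $m^2$. Let $B$ be the smallest among those in $(h/3,h]$, of which there are at most $m$.

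The line $t\mapsto-\frac32B\,(t/h-1/3)$ is nonnegative on $[0,h/3]$ and at least $-B$ on $(h/3,h]$, so it is admissible. Hence $p(h/2)\le-B/4$. Also $p(h/3)\ge-A$, and so
\[
\hat g(0)=3p(h/3)-2p(h/2)\ge B/2-3A .
\]
Now $\P(B>1/m)\ge e^{-1}$ and $\P(A>1/(12m))\le e^{-m/12}$. Thus $\hat g(0)-g(0)\ge1/(4m)$ with probability at least $e^{-1}-e^{-m/12}$, which rules out the rate $O_\P(m^{-2}\log m)$.

\section*{References}

\begin{description}

\item Dai, F. and Wang, H. (2010). Positive cubature formulas and Marcinkiewicz--Zygmund inequalities on spherical caps. \textit{Constructive Approximation}, \textbf{31}, 1--36.

\item Davis, P. J. (1967). A construction of nonnegative approximate quadratures. \textit{Mathematics of Computation}, \textbf{21}, 578--582.

\item Drees, H., Neumeyer, N. and Selk, L. (2019). Estimation and hypotheses tests in boundary regression models. \textit{Bernoulli}, \textbf{25}, 424--463.

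\item Farrell, M. J. (1957). The measurement of productive efficiency. \textit{Journal of the Royal Statistical Society, Series A}, \textbf{120}, 253--281.

\item Hall, P., Park, B. U. and Stern, S. E. (1998). On polynomial estimators of frontiers and boundaries. \textit{Journal of Multivariate Analysis}, \textbf{66}, 71--98.

\item Hall, P. and Van Keilegom, I. (2009). Nonparametric ``regression'' when errors are positioned at end-points. \textit{Bernoulli}, \textbf{15}, 614--633.

\item Jetter, K., St\"ockler, J. and Ward, J. D. (1999). Error estimates for scattered data interpolation on spheres. \textit{Mathematics of Computation}, \textbf{68}, 733--747.

\item Jirak, M., Meister, A. and Rei{\ss}, M. (2014). Adaptive function estimation in nonparametric regression with one-sided errors. \textit{The Annals of Statistics}, \textbf{42}, 1970--2002.

\item Mhaskar, H. N., Narcowich, F. J. and Ward, J. D. (2001). Spherical Marcinkiewicz--Zygmund inequalities and positive quadrature. \textit{Mathematics of Computation}, \textbf{70}, 1113--1130.

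\item Pollard, D. (1984). \textit{Convergence of Stochastic Processes}. Springer, New York.

\item Selk, L., Tillier, C. and Marigliano, O. (2020). Multivariate boundary regression models. arXiv:2004.09881.

\item Wendland, H. (2005). \textit{Scattered Data Approximation}. Cambridge University Press.

\item Wilhelmsen, D. R. (1974). A Markov inequality in several dimensions. \textit{Journal of Approximation Theory}, \textbf{11}, 216--220.

\item Wilson, M. W. (1969). A general algorithm for nonnegative quadrature formulas. \textit{Mathematics of Computation}, \textbf{23}, 253--258.

\end{description}

\end{document}
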